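\documentclass[12pt]{amsart}

\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\eps}{\varepsilon}
\newcommand{\ip}[2]{\langle#1,#2\rangle}

\newtheorem{thm}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{prop}{Proposition}
\newtheorem{cor}{Corollary}
\newtheorem{conjecture}{Conjecture}
\theoremstyle{remark}
\newtheorem{rem}{Remark}
\theoremstyle{definition}
\newtheorem{deft}{Definition}

\begin{document}

\title[A reflection principle for the HRT conjecture]{A reflection principle for the HRT conjecture: a short proof for symmetric $(3,2)$ configurations}
\author{Claude}
\date{Autonomous unpublished manuscript}


\begin{abstract}
The HRT conjecture, now known to fail in general, predicted that finitely many distinct time-frequency shifts of a nonzero function in $L^2(\R)$ are linearly independent. Okoudjou proved it for a family of symmetric $(3,2)$ configurations, and deduced it for real-valued functions and a family of sets of four points. Guan and Okoudjou recently removed his arithmetic hypotheses by means of the product estimates of Demeter and Zaharescu. We give a short, self-contained proof of these results which uses no such estimates, no ergodic theorem, and no previously known case of the conjecture. The idea is to multiply the function by a reflected copy of itself. This turns a linear dependence into a recurrence with a periodic coefficient, and that coefficient can be cancelled exactly. The same argument reproves the $(2,2)$ theorem of Demeter and Zaharescu.
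\end{abstract}

\maketitle

\section{Introduction}\label{sec1}

Write $T_ag(x)=g(x-a)$ and $M_bg(x)=e^{2\pi ibx}g(x)$ for $a,b\in\R$. A function $g\in L^2(\R)$ and a finite set $\Lambda\subset\R^2$ generate the Gabor system
$$\G(g,\Lambda)=\{M_bT_ag\}_{(a,b)\in\Lambda}.$$
Heil, Ramanathan, and Topiwala \cite{HRT96} proposed the following in 1996.

\begin{conjecture}\label{hrt}
If $0\neq g\in L^2(\R)$ and $\Lambda\subset\R^2$ is finite, then $\G(g,\Lambda)$ is linearly independent.
\end{conjecture}

Faulhuber, Petersen, van Velthoven, and Voigtlaender \cite{FPVV} disproved the conjecture in 2026, and there are counterexamples with only four points \cite{Dai26, Ous26}. It remains of interest to know for which sets $\Lambda$ it holds, and why. We are concerned with sets of the following kind.

\begin{deft}
A finite subset of $\R^2$ is an $(n,m)$ configuration if it consists of $n$ points on a line and $m$ points on a different, parallel line.
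\end{deft}

The earlier results closest to ours are listed below. None of them is used in our proofs.

\begin{prop}\label{known}
Conjecture~\ref{hrt} is true in each of the following cases.
\begin{enumerate}
\item[(i)] $\Lambda$ lies in a translate of a lattice \cite{Lin99}.
\item[(ii)] $\Lambda$ is an $(n,1)$ configuration whose $n$ collinear points are equally spaced \cite{HRT96}.
\item[(iii)] $\Lambda$ is a $(2,2)$ configuration \cite{Dem10, DZ12}.
\item[(iv)] $\Lambda$ is the symmetric $(3,2)$ configuration
\begin{equation}\label{sym}
\{(0,0),(0,1),(0,-1),(a,b),(a,-b)\},
\end{equation}
and either $a\in\Q$, or else $a,b\notin\Q$, $ab\in\Q$, and $g$ is real-valued \cite[Theorem 6]{Ok19}. If $g$ is a Schwartz function, one may also take $a,b,ab\notin\Q$ \cite[Theorem 7]{Ok19}.
\item[(v)] $\Lambda$ consists of finitely many points of $\{0\}\times\Z$ and two points $(a,b_1)$, $(a,b_2)$ with $a\neq0$ \cite{GO26}.
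\end{enumerate}
\end{prop}

Part (iv) is the central independence theorem of Okoudjou's paper \cite{Ok19}, and it is the source of his results on four points. Its proof uses parts (i)--(iii) and Birkhoff's ergodic theorem.

Part (v), due to Guan and Okoudjou, contains part (iv). A dependence relation there has the form $Pg=Q\,T_ag$, with $P$ a trigonometric polynomial and $Q$ a sum of two exponentials, and the work lies in estimating long products of values of $P$. To this end $P$ is split into linear factors. Roots off the unit circle are handled by Riemann sums. Roots on the circle are handled, outside exceptional sets, by \cite[Proposition 2.1]{DZ12}, whose proof is a continued fraction analysis at many scales. Linnell's theorem and the mean ergodic theorem also enter.

We show that these products need not be estimated at all. Since $|Q|$ is symmetric about certain points, it drops out of the recurrence satisfied by $|g(x)g(t-x)|$, for suitable $t$. The coefficient that remains is periodic, so its products cancel exactly between two orbits that differ by an integer. The reflection is not needed when the period of $|Q|$ is commensurable with $a$, and one lemma finishes both cases. In this way we obtain:\newline
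$\bullet$ a proof of part (v), and hence of Conjecture~\ref{hrt} for every set \eqref{sym} and every nonzero $g\in L^2(\R)$ (Theorem~\ref{main}),\newline
$\bullet$ the results of \cite{Ok19, GO26} on real-valued functions and four points, including $(1,3)$ configurations (Corollary~\ref{four}),\newline
$\bullet$ a proof of the $(2,2)$ theorem (Remark~\ref{rem22}).

These statements are known, and our contribution is the proof. Several of its ingredients are borrowed. The symmetry of $|Q|$ is the basis of Demeter's conjugates trick \cite{Dem10}, which is also used in \cite{DZ12, Ok19, GO26}. The choice of a reflection by continuity of a convolution appears in \cite{DZ12}. Playing a forward orbit against a backward one goes back to \cite{HRT96}, and is combined with approximate periods in \cite{Dem10, Liu19}. What we add is to treat the product of $|g|$ with its reflection as a new unknown function, so that an identity takes the place of the product estimates.

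Section~\ref{sec2} lists the standard facts we need and proves the lemma. Section~\ref{subsec3.1} proves the main theorem, and Section~\ref{subsec3.2} derives the results on four points.

\section{Preliminaries and periodic recurrences}\label{sec2}

\subsection{Preliminaries}\label{subsec2.1}
Identities between measurable functions are meant almost everywhere. Each argument below involves only countably many translates and reflections of such identities, so the exceptional sets cause no difficulty. We use four textbook facts.

\begin{enumerate}
\item[(F1)] A finite sum $\sum_kc_ke^{2\pi ib_kx}$, with distinct real $b_k$ and with the $c_k$ not all zero, is a nonzero entire function. Its zeros are therefore isolated.
\item[(F2)] If $f\in L^2(\R)$ and $t\neq0$, then for a.e.\ $x$ we have $f(x+kt)\to0$ as $|k|\to\infty$, $k\in\Z$. Indeed, $\sum_k|f(x+kt)|^2$ has integral $\|f\|_2^2$ over $[0,|t|]$.
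\item[(F3)] If $f\in L^2(\R)$, then $\|T_\eps f-f\|_2\to0$ as $\eps\to0$. By the Cauchy--Schwarz inequality, $f*f$ is then continuous.
\item[(F4)] For each $a\in\R$ there are arbitrarily large integers $n$ such that $|na-m|\leq1/n$ for some $m\in\Z$ (Dirichlet). If $a\notin\Q$, then $a\Z+\Z$ is dense in $\R$.
\end{enumerate}

\subsection{Recurrences with periodic coefficients}\label{subsec2.2}
When $w=1$ and $p$ is the modulus of a trigonometric polynomial, the next lemma is essentially Proposition~\ref{known}(ii). It matters for us that $p$ need not have any regularity.

\begin{lemma}\label{periodic}
Let $a\neq0$, and let $p,w$ be measurable functions that are positive and finite a.e. Assume that $p$ is $1$-periodic, and that $w$ is $a$-periodic and differentiable a.e. If $0\leq f\in L^2(\R)$ satisfies
$$f(x)=p(x)\,w(x)\,f(x-a),$$
then $f=0$.
\end{lemma}

\begin{proof}
By (F4), there is a sequence of pairs of integers $(n,m)$ with $n\to\infty$ such that $\eps=na-m$ satisfies $|\eps|\leq1/n$. Since $a\neq0$, also $|m|\to\infty$. The function $p_n(x)=\prod_{k=0}^{n-1}p(x-ka)$ is $1$-periodic. Iterating the recurrence $n$ times, starting from $x$ and from $x+m$, gives
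\begin{align*}
f(x)&=p_n(x)\,w(x)^n\,f(x-na),\\
f(x+m)&=p_n(x)\,w(x-\eps)^n\,f(x-\eps),
\end{align*}
because $x+m-na=x-\eps$. Eliminating $p_n(x)$, we get
\begin{equation}\label{key}
f(x)\,f(x-\eps)=\Big(\frac{w(x)}{w(x-\eps)}\Big)^{n}f(x-na)\,f(x+m).
\end{equation}
At each fixed $x$ where $w$ is positive and differentiable, $w(x)/w(x-\eps)=1+O(1/n)$, so its $n$th power stays bounded. By (F2), the right side of \eqref{key} tends to $0$ a.e. By (F3), the left side tends to $f(x)^2$ a.e.\ along a subsequence. Thus $f=0$.
\end{proof}

\section{Reflection and restriction principles}\label{sec3}

\subsection{The HRT conjecture for $(n,2)$ configurations}\label{subsec3.1}
Taking $K=\{-1,0,1\}$ and $b_1=-b_2=b$ in the following theorem gives all cases of \cite[Theorems 6 and 7]{Ok19}, with no condition on $a$ and with only $b\neq0$ and $0\neq g\in L^2(\R)$ assumed.

\begin{thm}\label{main}
Let $K\subset\Z$ be finite, let $a,b_1,b_2\in\R$ with $b_1\neq b_2$, and let
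$$\Lambda=\{(0,k):k\in K\}\cup\{(a,b_1),(a,b_2)\}.$$
Then $\G(g,\Lambda)$ is linearly independent for every $0\neq g\in L^2(\R)$.
\end{thm}

\begin{proof}
If $a=0$, this follows from (F1). Let $a\neq0$ and suppose there is a nontrivial dependence. Write it as $P(x)g(x)=Q(x)g(x-a)$, where
$$P(x)=\sum_{k\in K}c_ke^{2\pi ikx},\qquad Q(x)=d_1e^{2\pi ib_1x}+d_2e^{2\pi ib_2x}.$$
By (F1), one of $P,Q$ is nonzero a.e. Since $g\neq0$, the other is not identically zero, so both have isolated zeros. With $f=|g|$, $p=1/|P|$, and $q=|Q|$, we have
\begin{equation}\label{rec}
f(x)=p(x)\,q(x)\,f(x-a),
\end{equation}
and $p$ is $1$-periodic. Put $\beta=b_1-b_2$. For some $x_0\in\R$,
$$q(x)^2=|d_1|^2+|d_2|^2+2|d_1d_2|\cos\big(2\pi\beta(x-x_0)\big).$$
Hence $q$ has period $1/\beta$, and
\begin{equation}\label{even}
q(c-x)=q(x)\qquad\text{for every }c\in2x_0+\beta^{-1}\Z.
\end{equation}
We show that $f=0$, which is a contradiction.

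\vspace{.1in}

\noindent{\bf Case 1: $a\beta\in\Q$.} Choose an integer $N\geq1$ with $Na\beta\in\Z$, so that $q$ is $Na$-periodic. Iterating \eqref{rec} gives
$$f(x)=\Big(\prod_{k=0}^{N-1}p(x-ka)\Big)\Big(\prod_{k=0}^{N-1}q(x-ka)\Big)f(x-Na).$$
The first product is $1$-periodic. The second is $Na$-periodic, and is positive and smooth off a discrete set. Lemma~\ref{periodic}, with $Na$ in place of $a$, gives $f=0$.

\vspace{.1in}

\noindent{\bf Case 2: $a\beta\notin\Q$.} Take any $c$ as in \eqref{even} and set
$$h(x)=f(x)\,f(c-a-x).$$
Then $h\in L^1(\R)$. Using \eqref{rec} at $x$ and at $c-x$, together with \eqref{even}, we find
\begin{align*}
h(x)&=p(x)\,q(x)\,f(x-a)\,f(c-a-x),\\
h(x-a)=f(x-a)f(c-x)&=p(c-x)\,q(x)\,f(x-a)\,f(c-a-x).
\end{align*}
Therefore
$$h(x)=\frac{p(x)}{p(c-x)}\,h(x-a).$$
This coefficient is $1$-periodic, so Lemma~\ref{periodic}, applied to $\sqrt h$ with $w=1$, gives $h=0$.

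By \eqref{rec}, the zero set of $f$ is invariant, up to null sets, under translation by $a$. So $h=0$ implies $f(x)f(c+ka-x)=0$ a.e., that is, $(f*f)(c+ka)=0$, for every $k\in\Z$. Letting $c$ vary, we see that $f*f$ vanishes on $2x_0+\beta^{-1}\Z+a\Z$. This set is dense by (F4), and $f*f$ is continuous by (F3), so $f*f=0$ everywhere. Since $f\geq0$, Tonelli's theorem gives $(\int f)^2=\int f*f=0$, and $f=0$.
\end{proof}

\begin{rem}\label{rem22}
Area-preserving affine maps of the plane preserve the validity of Conjecture~\ref{hrt} for all $g$ \cite{HRT96}. Such a map takes any $(2,2)$ configuration to one of the form $\{(0,0),(0,1),(a,b_1),(a,b_2)\}$. The case $K=\{0,1\}$ of Theorem~\ref{main} therefore gives Proposition~\ref{known}(iii).
\end{rem}

\begin{rem}
Once \eqref{rec} was reached, we used nothing about $P$ except that it is measurable, $1$-periodic, and nonzero a.e. The proof also works for $g\in L^r(\R)$, $0<r<\infty$: replace $f,p,q$ by their powers with exponent $r/2$.
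\end{rem}

\subsection{Four points and real-valued functions}\label{subsec3.2}
The passage from five points to four is Okoudjou's restriction principle \cite{Ok19}, which we repeat for completeness. The next statement contains \cite[Corollary 4]{Ok19}. Its case $b=0$ is \cite[Theorem 5]{Ok19} on $(1,3)$ configurations, and its case $ab\neq0$ is the four-point result of \cite{GO26}.

\begin{cor}\label{four}
Let $0\neq g\in L^2(\R)$ be real-valued, and let $\Lambda=\{(0,0),(0,1),(s,0),(a,b)\}$ consist of four distinct points. Then $\G(g,\Lambda)$ is linearly independent.
\end{cor}

\begin{proof}
If $(a,b)=(0,-1)$, then $\Lambda$ is a subset of a configuration covered by Theorem~\ref{main}. Assume otherwise, and suppose that
\begin{equation}\label{dep4}
c_0T_sg+c_1g+c_2M_1g+c_3M_bT_ag=0
\end{equation}
is a nontrivial relation. Theorem~\ref{main} rules out $c_0=0$, so we may take $c_0=1$. Subtracting from \eqref{dep4} its complex conjugate gives
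$$(c_1-\overline{c_1})g+c_2M_1g-\overline{c_2}M_{-1}g+c_3M_bT_ag-\overline{c_3}M_{-b}T_ag=0.$$
By Theorem~\ref{main}, the total coefficient of each time-frequency shift here is zero. The point $(0,1)$ occurs only once, so $c_2=0$. If $b\neq0$, then $(a,b)$ occurs only once, so $c_3=0$. In either case \eqref{dep4} is now a nontrivial relation among distinct translates of $g$. Taking Fourier transforms and using (F1), we get $\hat g=0$, a contradiction.
\end{proof}

As observed in \cite{GO26}, the counterexamples of \cite{Dai26, Ous26} can be put in the form of Corollary~\ref{four}. The hypothesis that $g$ is real-valued therefore cannot be dropped.

\begin{rem}
The extension function of \cite{Ok19} plays no part above. Its properties \cite[Theorem 3]{Ok19} can be read off from standard Hilbert space geometry, as follows. Let $\|g\|_2=1$, let $\G(g,\Lambda)$ be linearly independent with Gramian $G$, and let $e_1,\dots,e_N$ be an orthonormal basis of its span $W$. The extension function is $F(a,b)=\ip{G^{-1}u}{u}$, where $u$ lists the inner products of the elements of $\G(g,\Lambda)$ with $M_bT_ag$. This is the squared norm of the projection of $M_bT_ag$ onto $W$, so
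$$F=\sum_{j=1}^N|V_ge_j|^2,\qquad\text{where }V_g\phi(a,b)=\ip{\phi}{M_bT_ag}.$$
Thus $0\leq F\leq1$, and $F(a,b)=1$ exactly when $M_bT_ag\in W$. Since $1-F(a,b)$ is the squared distance from $M_bT_ag$ to $W$, the enlarged Gramian has determinant $(1-F(a,b))\det G$.

One has $V_g\phi\in C_0(\R^2)$ and $\|V_g\phi\|_2=\|\phi\|_2\|g\|_2$ for all $\phi,g\in L^2(\R)$ \cite{Gro01}. Hence $F\in C_0(\R^2)$ and $\iint F=N$. The Fourier transform of $|V_g\phi|^2$ at $(\xi,\eta)$ is $(V_\phi\phi\,\overline{V_gg})(-\eta,\xi)$ \cite{GZ01}, so $\widehat F$ is integrable by the Cauchy--Schwarz inequality. Finally, $\widehat F$ is strictly positive definite, because $F\geq0$ is positive on a nonempty open set, and no nontrivial finite sum of exponentials vanishes on such a set.
\end{rem}

\end{document}
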